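\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hr}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\im}{\operatorname{im}}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cond}[theorem]{Condition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{theoremext}{Theorem}
\renewcommand{\thetheoremext}{\Alph{theoremext}}

\title{1-Laplacians for Complexes in $\R^3$ with Many Tunnels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies whether the 1-Laplacian of a simplicial complex in $\R^3$ can be solved in nearly linear time when the first Betti number is large. We show that, for piecewise linear embeddings, the unweighted problem is as hard as general sparse linear systems. This was previously known in $\R^4$. For subcomplexes of a straight triangulation of a cube with $n$ simplices, we show that any exponent below $7/6$ would improve on conjugate gradients for general sparse matrices. We also give a solver for these complexes that uses $n^{8/5+o(1)}$ arithmetic operations, with no assumption on Betti numbers or on the shapes of simplices. The previous worst-case bound was quadratic. The solver adapts the dual graphs used by Obayashi in persistent homology.
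\end{abstract}

\section{Introduction}

Discrete Hodge theory splits a flow on the edges of a simplicial complex into a gradient, a boundary, and a harmonic part. It is used in topological data analysis, computer graphics, and numerical electromagnetism. Computing the splitting amounts to solving a linear system in the \emph{1-Laplacian}. Graph Laplacians can be solved in nearly linear time \cite{st,ks}, and a line of work that began in 2014 \cite{cohen} asks how far this extends to 1-Laplacians.

\subsection{Hodge decomposition and tunnels}

The 1-Laplacian of a complex $K$ is $L(K)=\partial_1^T\partial_1+\partial_2\partial_2^T$. Its kernel consists of the harmonic chains, and the dimension of the kernel is the first Betti number $\beta$.

As an example, take the four edges of a square. The unit flow around them is harmonic. If we fill the square with two triangles, this flow becomes a boundary and the kernel disappears. In $\R^3$ there is one independent harmonic flow for each tunnel of $K$. In a lattice or a porous material, the number of tunnels can be proportional to the number of simplices.

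Two kinds of embedding must be distinguished. A complex in $\R^3$ is \emph{straight} if its simplices are geometric simplices. A complex is \emph{PL-embeddable} if some subdivision of it has a straight embedding.

\subsection{Solvers in previous research}

The known nearly linear solvers work under the following condition.

\begin{cond}\label{cond}
$X$ is a straight collapsible complex in $\R^3$ with $n$ simplices, a collapsing sequence of $X$ is given, and $K$ is a subcomplex of $X$.
\end{cond}

Every straight triangulation of a convex polytope in $\R^3$ is collapsible, and a collapsing sequence can be found in nearly linear time \cite{chill,cohen}. The condition therefore covers every alpha complex in $\R^3$, with $X$ the Delaunay triangulation.

Cohen et al.\ \cite{cohen} gave a nearly linear solver for $K=X$, and Black et al.\ \cite{bmnw} extended it to subcomplexes with $\beta=0$. Black and Nayyeri \cite{bn} allowed any $\beta$, at a cost of $\beta^3n$ up to logarithmic factors. Ding and Zhang \cite{dz} took a different route. They obtained the exponent $8/5$ without collapsibility, for complexes with well-shaped tetrahedra and a suitable division into regions.

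In the other direction, Ding, Kyng, Probst Gutenberg, and Zhang \cite{dkpz} proved that 1-Laplacians of general 2-complexes are as hard as general sparse linear systems. This applies to complexes in $\R^4$ \cite{dz}. In the plane, both halves of $L(K)$ reduce to graph Laplacians.

\subsection{Problems of existing solvers}

Black and Nayyeri describe nearly linear Hodge decomposition as an open question, and Ding and Zhang ask for efficient solvers with arbitrary Betti numbers. In dimension three, these works leave two problems:
\begin{itemize}
\item Does an embedding in $\R^3$ permit a nearly linear solver for every $\beta$?
\item Under Condition~\ref{cond} alone, is there even a subquadratic solver?
\end{itemize}
Quadratic cost is the natural benchmark. Conjugate gradients attain it for every sparse matrix in exact arithmetic, and Kelner \cite{kelner} attains it in bit operations up to logarithmic factors.

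\subsection{Results}

We count arithmetic operations and comparisons on real numbers. To \emph{solve} $L(K)$ is to return, for given $b$ and $\epsilon$, a vector $x$ with $\|x-L(K)^+b\|\le\epsilon\|b\|$. A \emph{sparse system} is a system $Ay=c$ with an invertible real $N\times N$ matrix that has $O(1)$ nonzero entries in each row and column. To solve it is to find $y$ with relative error $\epsilon$. An algorithm has \emph{exponent} $\gamma\ge1$ if it uses $m^{\gamma+o(1)}\polylog(1/\epsilon)$ operations on inputs of size $m$. Randomized algorithms must succeed with high probability.

The first problem has a negative answer, in the same sense as in \cite{dkpz}.

\begin{theorem}\label{thm:pl}
Suppose that $L(K)$ can be solved with exponent $\gamma$ for all 2-complexes $K$ that are PL-embeddable in $\R^3$. Then, for every constant $C$, sparse systems with condition number at most $N^C$ can be solved with exponent $\gamma$.
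\end{theorem}

A barrier remains for straight complexes, even under Condition~\ref{cond}.

\begin{theorem}\label{thm:straight}
Suppose that $L(K)$ can be solved with exponent $\gamma$, measured in the size of $X$, whenever $K$ is a subcomplex of a straight triangulation $X$ of a cube. Then sparse systems with condition number at most $N^{1/6}$ can be solved with exponent $\gamma$.
\end{theorem}

For these systems, conjugate gradients on the normal equations have exponent $7/6$, and we know of no better algorithm. The dependence on the condition number is optimal among methods that use only matrix--vector products \cite{dem}.

The second problem has a positive answer.

\begin{theorem}\label{thm:solver}
Under Condition~\ref{cond}, a randomized algorithm solves $L(K)$ in
\[
n\cdot\min\{\beta+1,\ n^{3/5+o(1)}\}\cdot\polylog(n/\epsilon)
\]
operations. It computes the Hodge decomposition of $b$, with error $\epsilon\|b\|$, within the same bound.
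\end{theorem}

The solver adapts the dual graph from Obayashi's work on stable volumes \cite{obayashi}. That work translates conditions on the boundary of a chain into connectivity in a graph that represents the complement of the complex. It then identifies the part common to the optimal volumes of all small perturbations of the input, and these parts are nested in trees. We use a variant of the first step, and one of our constructions resembles the second. For Theorem~\ref{thm:solver} we use the cycles of a graph in the complement, in addition to its components. For Theorem~\ref{thm:straight} we intersect discrete lines over all small perturbations of their slope. Each such stable part is built once and is shared by all the perturbed lines. This sharing lets an unweighted complex of almost linear size imitate polynomially large weights.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects the known results that we use. Section~\ref{sec:solver} proves Theorem~\ref{thm:solver}. Section~\ref{sec:hard} defines stable volumes for discrete lines and proves Theorems~\ref{thm:straight} and~\ref{thm:pl}. Section~\ref{sec:conclusion} discusses what remains open.

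\section{Laplacians, conjugate gradients, and partitions}\label{sec:prelim}

\subsection{Laplacians}

Chains have real coefficients, and the oriented simplices form an orthonormal basis. We write $\Pi_Z$, $\Pi_B$, and $\Pi_\Hr$ for the orthogonal projections of $C_1(K)$ onto the cycles $Z$, the boundaries $B$, and the harmonic chains $\Hr$. We have $Z=B\oplus\Hr$, and the space of cocycles is $\ker\partial_2^T=\Hr\oplus\im\partial_1^T$. The value of a cocycle on a cycle is called its \emph{period}.

\begin{theoremext}[\cite{st,ks} and \cite{cohen,bmnw}]\label{ext:solve}
Let $L$ be the Laplacian of a graph with $O(n)$ edges and integer weights between $1$ and $O(n)$, or let $L=L(X)$ with $X$ as in Condition~\ref{cond}. Let $\kappa$ be the ratio of its largest and smallest nonzero eigenvalues. For $0<\delta<1$, a randomized algorithm gives a symmetric linear operator $M$ with $(1-\delta)L^+\preceq M\preceq(1+\delta)L^+$. Constructing or applying $M$ takes $n\polylog(n\kappa/\delta)$ operations.
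\end{theoremext}

For such graphs, the nonzero eigenvalues lie between $n^{-O(1)}$ and $n^{O(1)}$.

\subsection{Conjugate gradients}

\begin{theoremext}[see \cite{al}]\label{ext:cg}
Let $M$ be positive definite, and let $p$ be a polynomial of degree at most $j$ with $p(0)=1$. After $j$ steps of conjugate gradients started at zero, the relative error in the $M$-norm is at most the maximum of $|p|$ on the spectrum of $M$.
\end{theoremext}

\subsection{Partitions of the plane and of space}

\begin{theoremext}[Cuttings \cite{cf}]\label{ext:cut}
For $m$ lines in the plane and $r\ge1$, the plane can be partitioned into $O(r^2)$ relatively open convex cells so that, for each cell, at most $m/r$ of the lines meet it without containing it.
\end{theoremext}

\begin{theoremext}[Polynomial partitions \cite{guth}]\label{ext:guth}
There is a constant $C_0$ with the following property. For $m$ lines in $\R^3$ and $\Delta\ge1$, there is a nonzero polynomial of degree at most $\Delta$ such that the complement of its zero set has at most $C_0\Delta^3$ components, each met by at most $C_0m/\Delta^2$ of the lines.
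\end{theoremext}

\begin{theoremext}[Cylindrical decomposition \cite{bpr}]\label{ext:cad}
For $s\ge2$ polynomials of bounded degree, $\R^3$ can be partitioned into $s^{O(1)}$ connected cells on which each polynomial has constant sign. Each cell is described by $s^{O(1)}$ polynomials of bounded degree. The vertical projections of two cells are equal or disjoint. The cells with a given projection are graphs of continuous functions and the bands they bound, stacked in a fixed order.
\end{theoremext}

\section{A subquadratic solver}\label{sec:solver}

Throughout this section we assume Condition~\ref{cond}. We construct a matrix $Q$ whose image is $\Hr$ and which has few large eigenvalues. Conjugate gradients then project onto $\Hr$ quickly.

\subsection{Dual graph and its energy}

Each triangle $f$ has two \emph{sides}, $f^+$ and $f^-$, and its right-hand normal points to $f^+$. The triangles of $K$ that contain an edge $e$ cut the space around $e$ into \emph{wedges}. We traverse each wedge by the right-hand rotation about $e$.

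\begin{definition}
The \emph{dual graph} $G$ has the sides of the triangles of $K$ as its vertices. Each wedge is an edge of $G$, directed from the side where the wedge begins to the side where it ends. An edge of $K$ that lies in no triangle of $K$ has one wedge, which is a loop at an extra vertex.
\end{definition}

Let $d_e$ be the number of wedges at $e$, so that $\sum_ed_e\le3n$. For a function $\phi$ on the vertices of $G$ and a function $a$ on the wedges, put
\begin{align*}
D\phi(f)&=\phi(f^+)-\phi(f^-), & \nabla\phi(w)&=\phi(\text{start of }w)-\phi(\text{end of }w),\\
Ja(e)&=\sum_{w\text{ at }e}a(w), & \|a\|_*^2&=\sum_e d_e\sum_{w\text{ at }e}a(w)^2 .
\end{align*}
The rotation about $e$ passes from $f^-$ to $f^+$ exactly when the incidence number $[f:e]$ is $1$. This and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:dual}
\partial_2D\phi=J\nabla\phi,\qquad \|Ja\|\le\|a\|_* .
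\end{equation}

For $x\in C_2(X)$ and a wedge $w$ at $e$, let $a_x(w)$ be the sum of $[f:e]\,x_f$ over the triangles $f\in X\setminus K$ that contain $e$ and lie in $w$. If $\partial_2x$ is supported in $K$, then
\begin{equation}\label{eq:split}
\partial_2x=\partial_2(x|_K)+Ja_x .
\end{equation}
Put $x(b)=\partial_2^TL(X)^{-1}b$, using the boundary map of $X$. Since $H_1(X)=0$, we have $\partial_2x(b)=b$ for every cycle $b$.

\begin{definition}
$Q$ is the positive semidefinite matrix on $C_1(K)$ given by
\[
b^TQb=\min_\phi\ \|a_{x(\Pi_Zb)}+\nabla\phi\|_*^2 .
\]
\end{definition}

The minimization is a weighted Laplacian system on $G$. Theorem~\ref{thm:solver} will follow from two claims.

\begin{claim}\label{claim:low}
The kernel of $Q$ is $\Hr^\perp$, and its nonzero eigenvalues are at least $1$.
\end{claim}

\begin{claim}\label{claim:high}
The $k$th largest eigenvalue of $Q$ is at most $n^{2+o(1)}k^{-4/3}$, uniformly in $k$.
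\end{claim}

Both claims use linking numbers between $K$ and $G$. Linking numbers with dual cycles are also used to construct bounding chains in \cite{abgs}.

\begin{definition}
Take two families of oriented segments in $\R^3$, called rows and columns. Assume that each row $s$ is disjoint from each column $e$, and that their vertical projections are disjoint or cross transversally at interior points. The \emph{crossing matrix} $\Lambda$ has $\Lambda(s,e)$ equal to the sign of the crossing if $s$ passes below $e$, and $0$ otherwise.
\end{definition}

\begin{lemma}\label{lem:curtain}
There is a matrix $\Gamma$ from $C_1(K)$ to functions on wedges, with entries of absolute value at most $3$, such that the following hold.
\begin{enumerate}
\item If $x\in C_2(X)$ and $b=\partial_2x$ is supported in $K$, then some $\phi$ satisfies $D\phi=x|_K$ and $a_x+\nabla\phi=\Gamma b$.
\item $\|\Gamma b\|_*^2\le3\|\Lambda b\|^2+3\sum_ed_eb_e^2$, where $\Lambda$ is a crossing matrix with $O(n)$ rows whose columns are the edges of $K$.
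\end{enumerate}
\end{lemma}

\begin{proof}
Choose a generic vertical direction. The \emph{curtain} of an edge is the set of points vertically below it. We first draw $G$ in space.

Around a generic point of each edge $e$ of $K$, take a small circle. It meets each triangle of $X$ containing $e$ once and the curtain of $e$ once. It meets no other triangle or curtain. Let $p_{f,e}$ be the point where it meets a triangle $f$ of $K$.

In each $f$, choose an edge $e(f)$ with the largest $d_e$. Join $p_{f,e(f)}$ by segments to the other two points $p_{f,e}$. Push these segments slightly to both sides of $f$, moving their ends along the circles. The pushed segments miss all triangles of $X$. The two pushed copies of $p_{f,e(f)}$ represent $f^+$ and $f^-$. Each wedge is now represented by an arc of a circle together with at most two pushed segments.

For a generic point $p$, let $\omega(p)$ be the intersection number of $x$ with the upward ray from $p$. Fix the sign so that $\omega$ increases by $x_f$ when $p$ passes from $f^-$ to $f^+$. When $p$ crosses the curtain of an edge $e$, the ray sweeps across $e$, and $\omega$ changes by $\pm(\partial_2x)_e=\pm b_e$. The sign is that of the crossing in projection, up to a global convention. There are no other changes.

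Let $\phi$ be the restriction of $\omega$ to the vertices of $G$. Then $D\phi=x|_K$. Along the path of a wedge $w$, the total change of $\omega$ is $-\nabla\phi(w)$, and the triangles contribute $a_x(w)$. Define $-(\Gamma b)(w)$ to be the contribution of the curtains. This proves the first statement.

A row of $\Gamma$ is a sum of at most three terms, one for the arc and one for each pushed segment. The arc term is $\pm b_e$ for one wedge at $e$, and zero for the others. Each pushed segment belongs to one wedge, at an edge $e\ne e(f)$. Take $d_e$ copies of it as rows of $\Lambda$. The inequality in the second statement follows.

It remains to count the rows, which we do as in \cite{cn}. Their number is
\[
2\sum_f\ \sum_{e\subset f,\ e\ne e(f)}\min\{d_e,d_{e(f)}\}.
\]
The link of a vertex $v$ in the 2-skeleton of $K$ is a simple planar graph. Its vertices are the edges at $v$, and its edges are the triangles at $v$. It has an orientation with all out-degrees at most $5$. Hence the sum of $\min\{d_e,d_{e'}\}$ over its edges $ee'$ is at most $5\sum_{e\ni v}d_e$. Summing over $v$, we find at most $60n$ rows.
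\end{proof}

\begin{fact}\label{fact:gap}
The 2-cycles of $K$ are the chains $D\phi$ with $\nabla\phi=0$. The eigenvalues of $L(X)$ lie between $n^{-O(1)}$ and $n^{O(1)}$.
\end{fact}

\begin{proof}
For $x\in C_2(K)$ we have $a_x=0$. Lemma~\ref{lem:curtain} gives $x=D\phi$ with $\nabla\phi=\Gamma b$, where $b=\partial_2x$. The case $b=0$ and \eqref{eq:dual} prove the first statement.

In general, $|\nabla\phi|\le3\|b\|_1$ on every wedge. After subtracting a constant on each component of $G$, we have $|\phi|=O(n\|b\|_1)$, and $D\phi$ still has boundary $b$. Thus the nonzero singular values of $\partial_2$ are at least $n^{-O(1)}$. Apply this with $K=X$. The other half of $L(X)$ has the nonzero spectrum of a graph Laplacian, and the upper bound is immediate.
\end{proof}

\subsection{Proof of Claim~\ref{claim:low}}

Let $b$ be a cycle of $K$. If $x$ is a 2-cycle of $X$, Lemma~\ref{lem:curtain} shows that $a_x\in\im\nabla$. Therefore, in the definition of $b^TQb$, we may replace $x(b)$ by any chain of $X$ with boundary $b$. If $b\in B$, we choose this chain in $K$ and obtain $b^TQb=0$. So $Q$ vanishes on $B\oplus Z^\perp=\Hr^\perp$.

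If $b\in\Hr$, then \eqref{eq:dual} and \eqref{eq:split} show that $J(a_{x(b)}+\nabla\phi)\in b+B$ for every $\phi$. This vector has norm at least $\|b\|$, so $b^TQb\ge\|b\|^2$. \qed

\subsection{Proof of Claim~\ref{claim:high}}

We need a bound on singular values. Its proof follows the use of polynomial partitions for depth orders and ray shooting in \cite{as,es}. The partitions occur only in the analysis, and the algorithm does not compute them.

\begin{prop}\label{prop:cross}
The $k$th largest singular value of a crossing matrix of $n$ segments satisfies $\sigma_k(\Lambda)\le n^{1+o(1)}k^{-2/3}$.
\end{prop}

\begin{proof}
Fix $\delta>0$. We write $\lesssim$ for an inequality up to a factor $C_\delta n^{O(\delta)}$. A small perturbation does not change $\Lambda$. We may thus assume that the projected segments lie on distinct lines and that no three of them share a point. A \emph{block} is the product of a set of rows and a set of columns.

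\emph{Step 1: segments in the plane.}
Consider at most $m$ row segments and $m$ column segments in the plane, and let $1\le\rho\le n$. We show that $\lesssim\rho^2$ disjoint blocks cover all but $\lesssim m^2/\rho$ pairs, with the signed number of proper crossings constant on each block.

This number is determined by four tests. Each asks whether an endpoint of one segment lies to the left of, on, or to the right of the line of the other. Take a block on which some test is undecided, and apply Theorem~\ref{ext:cut} to the lines of that test, with a large constant $r$. The points in each cell form at most three blocks on which the test is decided, and one block on which it is still undecided. The undecided blocks contain at most a $1/r$ fraction of the pairs.

Continue recursively, and abandon a branch after $j=\lceil\log_r\rho\rceil$ undecided outcomes. The depth is at most $j+4$, so there are $(O(r^2))^{j+4}\lesssim\rho^2$ final blocks when $r$ is large in terms of $\delta$. There are $O((j+1)^3)$ patterns of decided and undecided outcomes on abandoned branches. Each pattern accounts for at most $m^2r^{-j}$ pairs. This proves the assertion.

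\emph{Step 2: a tree of regions.}
Let $\Delta$ be a large constant, and let $R=\Delta^h\le n^{1/3}$. We build a tree of depth $h$ whose nodes $\tau$ carry open sets $U_\tau$, starting from $\R^3$. At $\tau$, Theorem~\ref{ext:guth} gives a polynomial $F_\tau$ for the lines of the segments that meet $U_\tau$. The children are the intersections of $U_\tau$ with the components of $\{F_\tau\ne0\}$. At depth $i$ there are $\lesssim\Delta^{3i}$ nodes, each met by at most $m_i\lesssim n\Delta^{-2i}$ segments.

For each nonzero entry of $\Lambda$, let $I$ be the vertical segment that joins its row to its column. Assign the entry to the deepest node with $I\subset U_\tau$. The nodes at depth $h$ receive $\lesssim R^3(n/R^2)^2=n^2/R$ entries, which we discard. A node $\tau$ at depth $i<h$ receives exactly the entries for which $I\subset U_\tau$ and $I$ meets $\{F_\tau=0\}$.

\emph{Step 3: the entries of one node.}
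Apply Theorem~\ref{ext:cad} to the $O(\log n)$ polynomials of $\tau$ and its ancestors. Both $U_\tau$ and $\{F_\tau=0\}$ are unions of cells. Each segment splits into $\polylog n$ points and open intervals, each contained in one cell. We discard the $\lesssim m_i$ entries whose crossing occurs at one of these points.

Suppose that both ends of $I$ lie in the same cell. Then $I$ lies in that cell, so $F_\tau$ vanishes on $I$ and hence on its whole vertical line. The projected crossing then lies on a fixed plane curve of degree at most $\Delta$, given by a nonzero coefficient of $F_\tau$ as a polynomial in the height. This curve contains at most $\Delta$ projected segments and meets each of the others at most $\Delta$ times. There are thus $O(\Delta m_i)$ such entries, and we discard them too.

In the remaining case, the ends of $I$ lie in different cells of one stack. These two cells determine which end is lower and which cells $I$ meets. They therefore determine whether a crossing gives a nonzero entry assigned to $\tau$. Fix two cells for which it does, and fix the ordinal numbers of the two intervals on their segments. The corresponding entries are exactly the signed crossings of the projected intervals. Apply Step 1 to each of these $\polylog n$ choices with $\rho=R/\Delta^i$, and keep the blocks with nonzero value.

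\emph{Step 4: summation.}
The blocks we kept are disjoint, since an entry determines its node, cells, and intervals. At depth $i$ their number is $\lesssim\Delta^{3i}\rho^2\le R^3$. The number of entries missed or discarded at that depth is
\[
\lesssim\Delta^{3i}\,(m_i^2/\rho+m_i)\lesssim n^2/R+nR\lesssim n^2/R .
\]
Hence $\Lambda=\Lambda_0+\Lambda_1$, where $\Lambda_0$ has rank $r_0\lesssim R^3$ and $\|\Lambda_1\|_F^2\lesssim n^2/R$. It follows that
\[
\sigma_{r_0+R^3}(\Lambda)\le\|\Lambda_1\|_F\,R^{-3/2}\lesssim n/R^2 .
\]
For a given $k$, take the largest admissible $R$ for which the bound on $r_0+R^3$ is at most $k$. If there is none, then $k\lesssim1$ and we use $\sigma_1\le n$. In both cases $\sigma_k\lesssim nk^{-2/3}$, and $\delta$ was arbitrary.
\end{proof}

Lemma~\ref{lem:curtain} gives $Q\preceq3\,\Pi_Z(\Lambda^T\Lambda+\operatorname{diag}(d_e))\Pi_Z$. The $k$th largest $d_e$ is at most $3n/k$. By Weyl's inequality, the $(2k-1)$th largest eigenvalue of $Q$ is at most $3\sigma_k(\Lambda)^2+9n/k$. This proves Claim~\ref{claim:high}. \qed

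\subsection{Proof of Theorem~\ref{thm:solver}}

We construct $G$ by sorting the triangles around each edge. The maps $\Pi_Z$, $b\mapsto x(b)$, and the map from $a$ to the least-norm minimizer $\phi$ of $\|a+\nabla\phi\|_*$ are built from sparse matrices and the pseudoinverses in Theorem~\ref{ext:solve}. By Fact~\ref{fact:gap}, all these factors have norm $n^{O(1)}$.

Let $0<\mu<1/2$. Write $Q=Y^TY$, where $Y$ sends $b$ to the weighted residual of the minimization. Replacing the pseudoinverses in $Y$ by their approximations gives a fixed matrix $\tilde Q\succeq0$ with $\|\tilde Q-Q\|\le\mu^3$. It can be applied in $n\polylog(n/\mu)$ operations. By Claim~\ref{claim:low} and the resolvent identity,
\[
\|\mu(\tilde Q+\mu I)^{-1}-(I-\Pi_\Hr)\|\le\mu+\mu^2 .
\]
We run conjugate gradients on $(\tilde Q+\mu I)z=\mu b$.

The matrix has $\beta$ eigenvalues that are at least $1$, and the others lie in $[\mu,\mu+\mu^3]$. By Claim~\ref{claim:high}, at most $k=\lceil n^{3/5}\rceil$ eigenvalues $\lambda_i$ exceed $s^2$, for some $s=n^{3/5+o(1)}$. Consider
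\[
p(\lambda)=\Big(1-\frac\lambda\mu\Big)\,T(\lambda)\prod_{\lambda_i>s^2}\Big(1-\frac\lambda{\lambda_i}\Big).
\]
Here $T$ is the Chebyshev polynomial for $[1,s^2]$, normalized by $T(0)=1$. Degree $O(s\log(s/\mu))$ suffices to make $|T|\le\mu^3/s^2$ on that interval, and $|T|\le1$ on $[0,1]$. The product has absolute value at most $1$ on $[0,s^2]$. Hence $|p|\le\mu^2$ on the spectrum. The same bound holds in degree $\beta+1$ if we omit $T$ and put all $\beta$ large eigenvalues in the product.

The solution has $(\tilde Q+\mu I)$-norm at most $\sqrt\mu\,\|b\|$. Theorem~\ref{ext:cg} therefore gives Euclidean error at most $\mu^2\|b\|$. We obtain $\Pi_\Hr b$ and $\Pi_Bb=\Pi_Zb-\Pi_\Hr b$ with error $O(\mu)\|b\|$.

It remains to solve $L(K)$. Let $\phi(b)$ be the least-norm minimizer for $a_{x(b)}$, and put $Sb=x(b)|_K-D\phi(b)$. For $b\in B$ the minimum is zero, so \eqref{eq:dual} and \eqref{eq:split} give $\partial_2Sb=b$.

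Let $\Pi_2$ be the orthogonal projection of $C_2(K)$ onto $(\ker\partial_2)^\perp$. By Fact~\ref{fact:gap}, $\ker\partial_2$ is the cut space of a graph with one vertex for each component of $G$ and one edge for each triangle. So $\Pi_2$ requires one graph Laplacian solve. Since $\partial_2^+=\Pi_2S\Pi_B$,
\[
L(K)^+=\partial_1^T\big((\partial_1\partial_1^T)^+\big)^2\partial_1+\Pi_BS^T\Pi_2S\Pi_B .
\]
Every factor has norm $n^{O(1)}$. It suffices to apply each with accuracy $\mu=\epsilon/n^{O(1)}$. \qed

\subsection{Limitation of the solver}

The treatment of large eigenvalues in Theorem~\ref{ext:cg} assumes exact arithmetic, and we claim no bound on bit operations. Also, $n$ is the size of $X$, as in \cite{bn}. If only a straight complex $K$ is given, the known construction of $X$ may square its size \cite{bmnw}.

\section{Stable volumes and reductions from sparse systems}\label{sec:hard}

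We represent each unknown by a current in a closed wire, and each equation by a ring around several wires. Encoding a matrix by linking numbers in this way goes back to Chambers, Parsa, and Schreiber \cite{cps}, who used it for optimal cycles modulo 2. A universality result for Maxwell's equations appears in \cite{aug}.

Our difficulty is that all edges have the same weight. The rings contribute about $\|Ay\|^2$ to the squared norm of a cocycle, while the wires contribute about $\|y\|^2$. The second term hides the small singular values of $A$. We must therefore amplify all coordinates of $Ay$ at once, using few simplices.

\subsection{Stable volumes for discrete lines}

Given $N$, let $d=\lceil\sqrt{\log N}\,\rceil$ and $k=\lceil N^{1/(3d-2)}\rceil$. Then $k=N^{o(1)}$, $(d+1)^d=N^{o(1)}$, and $k^{3d}=N^{1+o(1)}$.

A \emph{word} of length $\ell$ is a sequence of $\ell$ digits in $\{0,\ldots,k-1\}$. We read it as a polynomial of degree less than $\ell$ in a variable $u$. Its \emph{children} are its extensions by one digit. A \emph{point} is a pair $(t,v)$, where $t$ is a word of length $d$ and $v$ is a polynomial of degree less than $d-1$ with coefficients in $\{0,\ldots,k^2-1\}$. There are $k^{3d-2}\ge N$ points. Fix a set $P$ of $N$ of them.

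For a word $a$ of length $d$, a \emph{line of slope $a$} is a nonempty level set of $v-at\bmod u^d$ on $P$.

\begin{definition}
Let $\alpha$ be a word of length $\ell\le d$, and let $p\in P$. The \emph{stable volume} of $p$ for $\alpha$ is the intersection of the lines through $p$ whose slopes satisfy $a\equiv\alpha\pmod{u^\ell}$.
\end{definition}

Thus $u^\ell$ plays the role of the noise bandwidth in \cite{obayashi}. As there, the intersection has a direct description. For $0\le i\le d$, let $\cP_{\alpha,i}$ be the partition of $P$ in which $(t,v)$ and $(t',v')$ are equivalent when
\begin{equation}\label{eq:class}
u^\ell(t-t')\equiv0\quad\text{and}\quad(v-v')-\alpha(t-t')\equiv0\pmod{u^{d-i}} .
\end{equation}
The stable volumes for $\alpha$ are the classes of $\cP_{\alpha,0}$. Indeed, the two congruences put the points on a common line for each allowed slope. Conversely, for $\ell<d$, the slopes $\alpha$ and $\alpha+u^\ell$ force both congruences. The empty word gives singletons, and words of length $d$ give lines. The partitions with $i>0$ will serve to triangulate the surrounding space.

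Write $\le$ for ``refines''. If $\alpha'$ is a child of $\alpha$, then \eqref{eq:class} gives
\begin{equation}\label{eq:chain}
\cP_{\alpha,0}\le\cP_{\alpha',0}\le\cP_{\alpha,1}\le\cP_{\alpha',1}\le\cdots\le\cP_{\alpha,d}\le\cP_{\alpha',d}=\{P\}.
\end{equation}
Each coefficient of $v-\alpha t$ takes at most $c_0=(d+1)k^2$ values. So a class of $\cP_{\alpha,i+1}$ contains at most $kc_0=N^{o(1)}$ classes of $\cP_{\alpha,i}$.

Let $H$ be the matrix that sends $g\in\R^P$ to the sums $g(C)=\sum_{p\in C}g(p)$. It has one row for each word $\alpha$ of length at most $d$ and each $C\in\cP_{\alpha,0}$. Both reductions follow from two claims.

\begin{claim}\label{claim:amp}
$H$ has $N^{1+o(1)}$ rows. Both $H$ and $H^T$ can be applied in $N^{1+o(1)}$ operations. For every $g$, we have $\|Hg\|\ge N^{1/6-o(1)}\|g\|$.
\end{claim}

\begin{claim}\label{claim:build}
Let $A$ be an integer matrix with rows indexed by $P$. Assume that its columns are nonzero and have sum zero, and that all rows and columns have $\ell^1$ norm $O(\log N)$. In $N^{1+o(1)}$ operations we can construct a straight triangulation $X$ of a cube, a 2-dimensional subcomplex $K$, and a cycle $\zeta_j$ of $K$ for each column $j$, such that
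\[
E(y)=\min\{\|h\|^2\mid h\text{ is a cocycle of }K,\ h(\zeta_j)=y_j\text{ for all }j\}
\]
satisfies
\begin{equation}\label{eq:energy}
N^{-o(1)}\|HAy\|^2\le E(y)\le N^{o(1)}\big(\|HAy\|^2+\|y\|^2\big).
\end{equation}
\end{claim}

\subsection{Proof of Claim~\ref{claim:amp}}

There are $k^\ell$ words of length $\ell$, and each has at most $k^{d-\ell}c_0^d$ stable volumes. The total is at most $(d+1)k^dc_0^d=N^{1+o(1)}$. By \eqref{eq:chain}, the sums for a child of $\alpha$ are obtained from the sums for $\alpha$ in $|\cP_{\alpha,0}|$ additions. This applies $H$, and running the additions backwards applies $H^T$. The same sharing underlies the fast Radon transform \cite{brady}.

For the lower bound we keep only the rows that are lines. Write $\mathrm e(\theta)=e^{2\pi\sqrt{-1}\,\theta}$. For $\xi\in[0,1]^d$ and a polynomial $F=\sum F_iu^i$, put $\xi\cdot F=\sum_{i<d}\xi_iF_i$. Let
\[
\hat g_t=\sum_vg(t,v)\,\mathrm e(\xi\cdot v),\qquad
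\Phi(\xi)=\sum_a\Big|\sum_t\hat g_t\,\mathrm e(-\xi\cdot(at))\Big|^2 ,
\]
where $g$ is zero outside $P$. By Parseval's identity, the sum of $g(C)^2$ over all slopes and lines is $\int\Phi$.

Since $\deg v<d-1$, the numbers $\hat g_t$ do not depend on $\xi_{d-1}$. In this variable, $\Phi$ is a nonnegative trigonometric polynomial of degree less than $dk^2$. Its integral equals its average over the $dk^2$ multiples of $1/(dk^2)$ in $[0,1)$. The integral is therefore at least $1/(dk^2)$ times the value at $\xi_{d-1}=1/k$.

At this value all cross terms cancel. To see this, let $j$ be the lowest position at which $t$ and $t'$ differ. The digit $a_{d-1-j}$ enters $a(t-t')\bmod u^d$ only through the term $a_{d-1-j}(t_j-t'_j)u^{d-1}$. Summing over that digit gives zero, because $0<|t_j-t'_j|<k$. Hence $\Phi=k^d\sum_t|\hat g_t|^2$ there. Integrating over the other variables, we obtain
\[
\|Hg\|^2\ge\frac{k^{d-2}}{d}\,\|g\|^2=N^{1/3-o(1)}\|g\|^2 .
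\]
\qed

\subsection{Proof of Claim~\ref{claim:build}}

We draw the classes as nested polygons in the plane, let the picture change with height, and take $K$ from the resulting walls and floors.

\subsubsection{Nested polygons}

Put $\rho_r=4c_0(2k)^r$ and $\eta=1/(8\rho_{3d})$. Place the point $(t,v)$ at $(t(\eta),v(\eta))\in\R^2$. For a word $\alpha$ of length $\ell$, define a norm by
\[
\|(z_1,z_2)\|_{\alpha,i}=\eta^{i-d}\max\{\eta^\ell|z_1|,\ |z_2-\alpha(\eta)z_1|\}.
\]
For each class of $\cP_{\alpha,i}$, take the closed ball of radius $\rho_{\ell+2i}$ in this norm around one of its points. Let $\cV_{\alpha,i}$ be this family of parallelograms.

\begin{fact}\label{fact:nest}
The members of $\cV_{\alpha,i}$ are disjoint. At each step of \eqref{eq:chain}, the polygon of a class lies in the interior of the polygon of the class that contains it.
\end{fact}

\begin{proof}
The two polynomials in \eqref{eq:class} have integer coefficients of absolute value at most $c_0$. Consider their lowest nonzero terms. Equivalent points are at distance at most $2c_0$, and inequivalent points are at distance at least $1/(2\eta)=4\rho_{3d}$. This proves disjointness.

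From $|\alpha'(\eta)-\alpha(\eta)|\le(k-1)\eta^\ell$ we get
\[
\|\cdot\|_{\alpha',i}\le k\|\cdot\|_{\alpha,i},\qquad\|\cdot\|_{\alpha,i+1}\le k\|\cdot\|_{\alpha',i}.
\]
Each step of \eqref{eq:chain} raises the index of the radius by one. The inclusion follows from $k\rho_r+2c_0<\rho_{r+1}$.
\end{proof}

\subsubsection{From planar moves to a triangulated cube}

Consider a sequence of triangulations of a square, with all vertex degrees at most $q\ge2$. A \emph{move} replaces at most $q$ triangles by at most $q$ triangles with the same union. We perform the $z$th move at height $z$. Each triangle sweeps out a vertical prism while it exists, and each edge sweeps out a rectangle.

\begin{lemma}\label{lem:movie}
Suppose that there are $M_0$ initial triangles and $M$ moves. The box over the square, of height $M+1$, has a straight triangulation of size $(M_0+M)q^{O(1)}$, computable in nearly that many operations, with the following properties.
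\begin{enumerate}
\item A triangle removed or created by a move, placed at the height of that move, is a subcomplex of size $q^{O(1)}$.
\item The rectangle swept by an edge is a subcomplex of size $(1+j)q^{O(1)}$, where $j$ is the number of moves that touch the edge while it exists.
\end{enumerate}
\end{lemma}

\begin{proof}
The prisms tile the box. At the height of each move, overlay the old and new triangles and triangulate the overlay. Cut each vertical rectangle along the horizontal edges that these overlays leave on it. Subdivide the boundary of each resulting rectangle at all vertices lying on it, and cone from its center. The boundaries of all prisms are now triangulated consistently. Each prism is convex, so we can cone from its center. A move touches $q^{O(1)}$ edges and prisms and adds $q^{O(1)}$ simplices to each. The counts follow.
\end{proof}

An affine map turns the box into a cube.

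\subsubsection{The complex}

For each entry $A_{pj}$, place $|A_{pj}|$ small squares in the polygon of $\{p\}$ in $\cV_{\emptyset,0}$, with all squares disjoint. We call them \emph{rods} and give them the sign of $A_{pj}$. Since column $j$ has sum zero, its rods can be arranged in a cyclic order with alternating signs. Call the consecutive pairs in this order alternately \emph{lower} and \emph{upper}.

Let $\cL_\alpha$ consist of the rods, the families $\cV_{\alpha_0,0}$ for the proper prefixes $\alpha_0$ of $\alpha$, and all the families $\cV_{\alpha,i}$. Enclose everything in a large square. By Fact~\ref{fact:nest}, these polygons form a tree under inclusion, and each has $N^{o(1)}$ children. The same holds for $\cL_\alpha\cup\cL_{\alpha'}$ when $\alpha'$ is a child of $\alpha$.

The \emph{region} of a polygon is the polygon minus the interiors of its current children. We triangulate each region without extra vertices. Inserting or deleting a polygon is then a move, which retriangulates only the regions next to its boundary. Start from $\cL_\emptyset\setminus\cV_{\emptyset,0}$ and perform three stages.

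\begin{enumerate}
\item For each lower pair, join its two rods by a simple path through the $O(d)$ regions between them in the tree. Thicken the path and the two rods to a simple polygon $W$ with $N^{o(1)}$ vertices that avoids all other rods. One move makes $W$ a union of new triangles, and the next move restores the old triangulation. Put in $K$ the boundary of the prism over $W$ between these two heights, with the interiors of the two rods removed from its top face. We call this annulus a \emph{connector}.

\item Insert the polygons of $\cV_{\emptyset,0}$, traverse the tree of words depth first, and then delete those polygons. To pass from $\cL_\alpha$ to $\cL_{\alpha'}$, first insert the new polygons one at a time, and then delete the obsolete ones. Reverse these steps when returning. Each polygon of a stable volume is inserted once and deleted once. Put in $K$ its \emph{wall}, swept by its boundary between those heights. Also put in $K$ its \emph{floor}, which is its region at the height of insertion.

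\item Treat the upper pairs as in the first stage, but remove the rods from the bottom faces.
\end{enumerate}
Finally, put in $K$ the wall of each rod between its two connectors.

During a transition in the second stage, the current family lies in $\cL_\alpha\cup\cL_{\alpha'}$ and contains one of the two. Every region therefore has $N^{o(1)}$ edges, and Lemma~\ref{lem:movie} applies with $q=N^{o(1)}$. Since $|\cP_{\alpha,i}|\le|\cP_{\alpha,0}|$, Claim~\ref{claim:amp} shows that there are $N^{1+o(1)}$ moves. This gives $X$.

We also need each wall to have only $N^{o(1)}$ simplices. The region of a stable volume never changes while its polygon exists. The region just outside a polygon of $\cV_{\alpha,0}$ changes only during the $O(k)$ transitions into or out of $\alpha$. In one transition, the moves that touch this polygon concern polygons at bounded distance from it in the combined tree. There are $N^{o(1)}$ of these. A rod is touched only by the insertion and deletion of its singleton, and by the connectors of the $N^{o(1)}$ rods in the same member of $\cV_{\emptyset,1}$. Lemma~\ref{lem:movie} now gives the required bound.

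\subsubsection{The energy}

Call the boundary curves of floors, connectors, and walls \emph{rings}, and orient them counterclockwise. Distinct rings are disjoint. They cut $K$ into \emph{pieces}, which are connected orientable surfaces with $N^{o(1)}$ simplices. Each ring lies in at most three pieces. Let $\zeta_j$ be a ring on a positive rod of column $j$.

Let $h$ be a cocycle with $h(\zeta_j)=y_j$. All rings on one wall have the same period. The two rings of a connector have opposite periods. The outer period of a floor is the sum of its inner periods. Hence a rod of column $j$ has period $\pm y_j$, according to its sign. By induction, the wall of a stable volume $C$ has period $\sum_{p\in C}(Ay)_p$. Apply the Cauchy--Schwarz inequality to one ring on each such wall. This gives the lower bound in \eqref{eq:energy}.

Conversely, let $y$ be given. On each ring, put the period just described on one edge and zero on the others. On the oriented boundary of each piece, these values sum to zero. The cocycle condition on a piece is flow conservation in the adjacency graph of its triangles. We route the boundary values along a spanning tree of that graph. This extends them to a cocycle whose entries are at most the sum of the absolute periods around the piece. Summing the squares over all pieces gives the upper bound. \qed

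\subsection{Proof of Theorem~\ref{thm:straight}}\label{subsec:reduce}

Let $A_0y=c$ be a sparse system, scaled so that its largest entry has absolute value $1$. Let $\kappa=N^{O(1)}$ be an upper bound for $\|A_0^{-1}\|$. In the present theorem, $\kappa=O(N^{1/6})$.

We first pass to an integer matrix. Round $A_0$ to $\tilde A=\sum_{l=0}^m2^{-l}A^{(l)}$, where $m=O(\log N)$, the matrices $A^{(l)}$ are sparse with entries in $\{0,\pm1\}$, and $\|\tilde A-A_0\|\le1/(4\kappa)$. Then $\|I-\tilde A^{-1}A_0\|\le1/3$, so iterative refinement reduces the problem to $\tilde A$. The system $\tilde Ay^{(0)}=c$ is equivalent to
\[
\sum_{l=0}^mA^{(l)}y^{(l)}=c,\qquad 2y^{(l)}-y^{(l-1)}=0\quad(1\le l\le m).
\]
If the zeros are replaced by a vector $r$, then $y^{(l)}=2^{-l}y^{(0)}+w^{(l)}$ with $\|w\|\le\|r\|$. So the matrix of this system has an inverse of norm $O(\kappa\log N)$.

Stack this matrix on its negative to make all column sums zero. We obtain a consistent system $Ay=c'$ with $O(N\log N)$ rows, to which Claim~\ref{claim:build} applies, and
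\begin{equation}\label{eq:inverse}
\|y\|\le O(\kappa\log N)\,\|Ay\| .
\end{equation}
Claim~\ref{claim:amp} and \eqref{eq:inverse} give $\|y\|\le N^{o(1)}\|HAy\|$. Let $M=(HA)^THA$, and identify the quadratic form $E$ with its matrix. Then \eqref{eq:energy} becomes
\[
N^{-o(1)}M\preceq E\preceq N^{o(1)}M .
\]

Let $F$ be the matrix with columns $\zeta_j$, and let $\Pi$ be the orthogonal projection onto the cocycles. The formula for a least-norm solution gives $E^{-1}=F^T\Pi F$. The columns of $F$ are cycles, so
\[
E^{-1}=F^T\Pi_\Hr F=F^T\big(I-L(K)L(K)^+\big)F .
\]
Thus one call to the assumed solver applies $E^{-1}$.

We solve $My=(HA)^THc'$ by Richardson iteration with preconditioner $E$. This takes $N^{o(1)}\log(1/\epsilon)$ steps. Each step uses one call and $N^{1+o(1)}$ further operations. The norms of $M^{\pm1}$, $E^{\pm1}$, $F$, and $L(K)$ are $N^{O(1)}$, and the iteration is a contraction in the $M$-norm. Accuracy $\epsilon/N^{O(1)}$ in each call is therefore enough. \qed

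\subsection{Proof of Theorem~\ref{thm:pl}}

Without straightness, a short loop can wind exponentially many times, as it does in layered solid tori \cite{jr}. We use this to strengthen $H$.

Fix a triangulated torus $\Sigma$ with two edge loops, a meridian and a longitude. Fix a cocycle $\chi$ on $\Sigma$ with periods $0$ and $1$ on these loops. Let $T_0$ be a solid torus. Let $Y$ be a solid torus with the interior of a thinner one removed, where the thinner one winds twice around the core. A triangulation of the boundary of a compact 3-manifold extends to the manifold \cite{armstrong}. So we can fix triangulations of $T_0$ and $Y$ in which every boundary component is a copy of $\Sigma$, with the correct meridian and a positively oriented longitude.

There is a cocycle on $T_0$ that extends $\chi$. There is also a cocycle on $Y$ that equals $\chi$ on the outer boundary and $2\chi$ on the inner one. In both cases, the class that counts turns around the core has the required restriction, and a coboundary on the boundary always extends.

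Obtain $T_m$ by gluing $T_{m-1}$ into the inner boundary of a copy of $Y$. This is a solid torus with $O(m)$ simplices. Its innermost longitude is homologous to $2^m$ times its outer longitude. So a cocycle with outer period $g$ has norm $\Omega(2^m|g|)$. The fixed cocycles above combine to one with outer period $g$ and norm $O(2^m|g|)$.

Now follow Section~\ref{subsec:reduce} with $\kappa=O(N^C)$, and choose $m=O(\log N)$ with $2^m\ge\kappa$. For each row $p$, join the top ring of the wall of $\{p\}$ in $\cV_{\emptyset,0}$ by an annulus to the outer longitude of a new copy of $T_m$. The result is PL-embeddable. Indeed, we can map $T_m$ onto a thin solid torus that runs just above the ring and misses $K$. Twists along a meridian disk let us match the longitudes.

The argument for \eqref{eq:energy} applies to the enlarged complex, with the rows of $2^mI$ appended to $H$. For this new $H$, \eqref{eq:inverse} again gives $\|y\|\le N^{o(1)}\|HAy\|$. The rest of Section~\ref{subsec:reduce} is unchanged. Passing to the 2-skeleton does not alter the 1-Laplacian. \qed

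\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:pl} shows that 1-Laplacians capture general sparse linear algebra already in dimension three, without weights. For straight complexes under Condition~\ref{cond}, Theorem~\ref{thm:solver} reduces the factor $\beta^3$ of \cite{bn} to $\min\{\beta+1,n^{3/5+o(1)}\}$. It reaches the exponent of \cite{dz}, with a collapsible ambient complex in place of assumptions on shape. Theorem~\ref{thm:straight} shows that removing the remaining factor would give a new algorithm for general sparse matrices.

The lower bounds are reductions, so they are conditional. We have also not determined the best exponent under Condition~\ref{cond}. It is at most $8/5$, and it is at least $7/6$ if conjugate gradients are optimal at condition number $N^{1/6}$. Closing this gap remains open, as does finding a subquadratic solver for straight complexes given without $X$.

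\begin{thebibliography}{99}
\bibitem{abgs} A.~Alonso Rodr\'iguez, E.~Bertolazzi, R.~Ghiloni, R.~Specogna. Efficient construction of homological Seifert surfaces. arXiv:1409.5487.
\bibitem{armstrong} M.~A.~Armstrong. Extending triangulations. Proc. Amer. Math. Soc. 18 (1967).
\bibitem{as} B.~Aronov, M.~Sharir. Almost tight bounds for eliminating depth cycles in three dimensions. Discrete Comput. Geom. 59 (2018).
\bibitem{aug} Y.~Augenstein. Maxwell's equations are universal for sparse linear algebra. arXiv:2610.38913.
\bibitem{al} O.~Axelsson, G.~Lindskog. On the rate of convergence of the preconditioned conjugate gradient method. Numer. Math. 48 (1986).
\bibitem{bpr} S.~Basu, R.~Pollack, M.-F.~Roy. Algorithms in Real Algebraic Geometry. 2nd ed., Springer, 2006.
\bibitem{bmnw} M.~Black, W.~Maxwell, A.~Nayyeri, E.~Winkelman. Computational topology in a collapsing universe: Laplacians, homology, cohomology. SODA 2022.
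\bibitem{bn} M.~Black, A.~Nayyeri. Hodge decomposition and general Laplacian solvers for embedded simplicial complexes. ICALP 2022. arXiv:2205.02134.
\bibitem{brady} M.~L.~Brady. A fast discrete approximation algorithm for the Radon transform. SIAM J. Comput. 27 (1998).
\bibitem{cps} E.~W.~Chambers, S.~Parsa, H.~Schreiber. On complexity of computing bottleneck and lexicographic optimal cycles in a homology class. SoCG 2022.
\bibitem{cf} B.~Chazelle, J.~Friedman. A deterministic view of random sampling and its use in geometry. Combinatorica 10 (1990).
\bibitem{cn} N.~Chiba, T.~Nishizeki. Arboricity and subgraph listing algorithms. SIAM J. Comput. 14 (1985).
\bibitem{chill} D.~R.~J.~Chillingworth. Collapsing three-dimensional convex polyhedra. Proc. Cambridge Philos. Soc. 63 (1967); correction, 88 (1980).
\bibitem{cohen} M.~B.~Cohen, B.~T.~Fasy, G.~L.~Miller, A.~Nayyeri, R.~Peng, N.~Walkington. Solving 1-Laplacians in nearly linear time: collapsing and expanding a topological ball. SODA 2014.
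\bibitem{dem} M.~Derezi\'nski, E.~N.~Epperly, R.~A.~Meyer. The matrix-vector complexity of $Ax=b$. arXiv:2602.04842.
\bibitem{dkpz} M.~Ding, R.~Kyng, M.~Probst Gutenberg, P.~Zhang. Hardness results for Laplacians of simplicial complexes via sparse-linear equation complete gadgets. ICALP 2022. arXiv:2202.05011.
\bibitem{dz} M.~Ding, P.~Zhang. Efficient 1-Laplacian solvers for well-shaped simplicial complexes: beyond Betti numbers and collapsing sequences. ESA 2023. arXiv:2302.06499.
\bibitem{es} E.~Ezra, M.~Sharir. On ray shooting for triangles in 3-space and related problems. SIAM J. Comput. 51 (2022).
\bibitem{guth} L.~Guth. Polynomial partitioning for a set of varieties. Math. Proc. Cambridge Philos. Soc. 159 (2015).
\bibitem{jr} W.~Jaco, J.~H.~Rubinstein. Layered-triangulations of 3-manifolds. Preprint, 2006.
\bibitem{kelner} J.~A.~Kelner. Solving linear systems in $\widetilde O(mn\log\frac\kappa\epsilon)$ bit operations. arXiv:2609.38101.
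\bibitem{ks} R.~Kyng, S.~Sachdeva. Approximate Gaussian elimination for Laplacians: fast, sparse, and simple. FOCS 2016.
\bibitem{obayashi} I.~Obayashi. Stable volumes for persistent homology. arXiv:2109.11711.
\bibitem{st} D.~A.~Spielman, S.-H.~Teng. Nearly linear time algorithms for preconditioning and solving symmetric, diagonally dominant linear systems. SIAM J. Matrix Anal. Appl. 35 (2014).
\end{thebibliography}
\end{document}
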